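\documentclass[11pt]{amsproc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Lit}{Lit}
\newcommand{\nop}[1]{\|#1\|_{2\to 2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\se}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{questionno}{Question}

\title[Littlewood exponents of non-amenable groups]{Littlewood exponents and isoperimetry\\ of non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gerasimova, Gruber, Monod and Thom proved that the Littlewood exponent of a non-amenable group satisfies $\Lit(\Gamma)>1$. We show that $\Lit(\Gamma)\geq 2$, and we construct a Kazhdan group with $2\leq\Lit(\Lambda)\leq 3$.

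We also prove that the exponent grows under direct products. It follows that $\Lit$ takes arbitrarily large finite values, and that it is infinite for non-cyclic free Burnside groups of odd exponent at least $665$. Whether the value $2$ is attained remains open.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A function $f\colon\Gamma\to\CC$ on a group is a \textbf{Littlewood function} if the kernel $f(x^{-1}y)$ is the sum of a kernel whose rows are bounded in $\ell^1$ and a kernel whose columns are bounded in $\ell^1$. The space $T_1(\Gamma)$ of these functions equals $\ell^1(\Gamma)$ exactly when $\Gamma$ is amenable~\cite{Wys}, and it lies in $\ell^2(\Gamma)$ when $\Gamma$ is unitarisable~\cite{BF}. Motivated by Dixmier's unitarisability problem, Gerasimova, Gruber, Monod and Thom~\cite{GGMT} introduced the \textbf{Littlewood exponent}
$$\Lit(\Gamma)=\inf\big\{p: T_1(\Gamma)\se\ell^p(\Gamma)\big\}.$$
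It is $0$ for finite groups and $1$ for infinite amenable groups. They proved that $\Lit(\Gamma)>1$ for all other groups, and that $\Lit(\Gamma)\geq2$ if in addition $\Gamma$ has the rapid decay property. They then asked:

\begin{questionno}[{\cite[\S8.4]{GGMT}}]
Can the Littlewood exponent lie in the interval $(1,2]$?
\end{questionno}

A recent preprint of OpenAI~\cite{OAI} solves Dixmier's problem. It uses matrix-valued kernels, and we know of no bound on $\Lit$ that follows from it. Our first result answers the question, apart from the endpoint.

\begin{theorem}\label{thm:gap}
If $\Gamma$ is non-amenable, then $T_1(\Gamma)\nsubseteq\ell^p(\Gamma)$ for every $p<2$. That is, $\Lit(\Gamma)\geq2$.
\end{theorem}

For a finite symmetric set $S\se\Gamma$, let $\rho(\Gamma,S)$ be the \textbf{spectral radius} of the simple random walk, let $h(\Gamma,S)$ be the edge Cheeger constant of the Cayley graph, and put $e(\Gamma,S)=1-h(\Gamma,S)/|S|$. One has $e(\Gamma,S)\leq\rho(\Gamma,S)$ and $\rho(\Gamma,S)\geq|S|^{-1/2}$. The bound $\Lit(\Gamma)>1$ came from Thom's sets with $\rho(\Gamma,S)\leq|S|^{-\epsilon}$, where $\epsilon$ depends on $\Gamma$~\cite{Thom}. Theorem~\ref{thm:gap} comes from the optimal form of that estimate.

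\begin{theorem}\label{thm:ram}
Every non-amenable group $\Gamma$ contains finite symmetric sets $S_m$ with
$$|S_m|=m^{1+o(1)}\quad\text{and}\quad\rho(\Gamma,S_m)=m^{-1/2+o(1)}\qquad(m\to\infty).$$
\end{theorem}

The idea behind Theorem~\ref{thm:ram} is not ours. The statement is essentially the operator amplification of Jeronimo, Mittal, Roy and Wigderson~\cite{JMRW}, applied to the regular representation; their work extends that of Ta-Shma~\cite{TS} and Ben-Aroya--Ta-Shma~\cite{BT}. Its bearing on Littlewood functions seems to have gone unnoticed. Since we need no explicit construction, we can include a short proof.

How far can Theorem~\ref{thm:gap} be from the truth? A non-amenable group with finite exponent $\Lit$ was constructed in~\cite{GGMT}, with an unspecified bound that depends on small cancellation constants. We obtain the bound $3$.

\begin{theorem}\label{thm:three}
There is an infinite Kazhdan group $\Lambda$ with $T_1(\Lambda)\se\ell^3(\Lambda)$, and hence with $2\leq\Lit(\Lambda)\leq3$. Moreover, every non-empty finite symmetric $S\se\Lambda$ satisfies
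$$e(\Lambda,S)\geq\tfrac16|S|^{-2/3}\quad\text{and}\quad e(\Lambda,S)\,\rho(\Lambda,S)\geq\frac1{8|S|}.$$
\end{theorem}

Thus the best constant in Theorem~\ref{thm:gap} lies between $2$ and $3$. We have not been able to determine it. The last inequality shows that sets as in Theorem~\ref{thm:ram} cannot improve on the constant $2$, since in $\Lambda$ they all satisfy $e(\Lambda,S)=|S|^{-1/2+o(1)}$.

The behaviour of $\Lit$ under direct products is another problem raised in~\cite{GGMT}. Here one can go well beyond the spectral bound.

\begin{theorem}\label{thm:prod}
Let $k\geq1$.
\begin{itemize}
\item[(i)] If $\Gamma_1,\dots,\Gamma_{2k-1}$ are non-amenable, then $\Lit(\Gamma_1\times\dots\times\Gamma_{2k-1})\geq k+1$.
\item[(ii)] If $\Gamma$ is infinite, then $\Lit(\Gamma^{2k-1})\geq1+k\,(\Lit(\Gamma)-1)$.
\end{itemize}
\end{theorem}

Running the construction of Theorem~\ref{thm:three} in several factors at once, we deduce that $\Lit$ takes infinitely many values.

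\begin{theorem}\label{thm:large}
For every $k\geq1$ there is a Kazhdan group $\Lambda$ with $k+1\leq\Lit(\Lambda)\leq3^{2k-1}$.
\end{theorem}

Finally, the free Burnside groups $B(m,a)$ were shown in~\cite{GGMT} to satisfy $\Lit\geq3/2$, and it was asked whether their Littlewood exponent is infinite. The answer is positive.

\begin{theorem}\label{thm:Burn}
If $m\geq2$ and $a\geq665$ is odd, then $\Lit(B(m,a))=\infty$.
\end{theorem}

\section{Preliminaries}
\subsection{Isoperimetry and spectral radius}
Let $\RR_+[\Gamma]$ be the cone of finitely supported non-negative functions on $\Gamma$. We write $\check f(g)=f(g^{-1})$ and $\langle f,h\rangle=\sum_gf(g)h(g)$, and $\nop f$ denotes the norm of convolution by $f$ on $\ell^2(\Gamma)$. For a non-empty finite $F\se\Gamma$ put
$$\tau_F(g)=\frac{|\{x\in F:xg\in F\}|}{|F|}.$$
For $f\geq0$ we define
$$N(f)=\sup_F\,\langle f,\tau_F\rangle\quad\text{and}\quad R(f)=\sup_\xi\sum_{x,y}f(x^{-1}y)\,\xi(x)\,\xi(y),$$
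where $\xi$ runs over the non-negative unit vectors of $\ell^2(\Gamma)$. The first quantity is called $N'$ in~\cite{GGMT}. Both are monotone and subadditive in $f$. For $f\in\RR_+[\Gamma]$ we have
$$N(f)\leq R(f)=\tfrac12\nop{f+\check f}\leq\|f\|_1,$$
and for finite symmetric $S$ we have $N(\one_S)=|S|\,e(\Gamma,S)$ and $R(\one_S)=|S|\,\rho(\Gamma,S)$.

Integrating over the level sets of a non-negative $u\in\ell^1(\Gamma)$ gives
\begin{equation}\label{eq:cake}
\sum_{x,y}f(x^{-1}y)\min\big(u(x),u(y)\big)\leq N(f)\,\|u\|_1.
\end{equation}
The usual proof of Cheeger's inequality now yields the following weighted version.

\begin{lemma}\label{lem:cheeger}
For $f,h\in\RR_+[\Gamma]$ we have $R(fh)^2\leq2N(f)\,\langle f,h^2\rangle$, where products are pointwise. In particular, $R(f)^2\leq2N(f)\|f\|_1$.
\end{lemma}

\begin{proof}
Write $\xi(x)\xi(y)$ as the product of the minimum and the maximum of its two factors. By Cauchy--Schwarz, the square of the sum defining $R(fh)$ is at most
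$$\sum_{x,y}f(x^{-1}y)\min\big(\xi(x)^2,\xi(y)^2\big)\cdot\sum_{x,y}(fh^2)(x^{-1}y)\big(\xi(x)^2+\xi(y)^2\big).$$
The first factor is at most $N(f)$ by~\eqref{eq:cake}, and the second equals $2\langle f,h^2\rangle$.
\end{proof}

\subsection{Littlewood functions}
We shall use the following facts.

\begin{theorem}[{\cite[\S\S2--4]{GGMT}}]\label{thm:facts}
Let $\Gamma$ be an infinite group.
\begin{itemize}
\item[(i)] We have $N(|f|)<\infty$ for all $f\in T_1(\Gamma)$.
\item[(ii)] If $T_1(\Gamma)\se\ell^p(\Gamma)$ with $1\leq p<\infty$, then there is $C$ with $\|f\|_p\leq CN(f)$ for all $f\in\RR_+[\Gamma]$.
\item[(iii)] We have $1/\Lit(\Gamma)=\liminf_{|S|\to\infty}\ln N(\one_S)/\ln|S|$, where $S$ is finite and symmetric.
\item[(iv)] Subgroups and quotients of $\Gamma$ have Littlewood exponent at most $\Lit(\Gamma)$.\qed
\end{itemize}
\end{theorem}

An integer-valued $f\geq0$ satisfies $\|f\|_p^p\geq\|f\|_1$ for $p\geq1$. Therefore~(ii) implies:

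\begin{lemma}\label{lem:crit}
If there are integer-valued $f_j\in\RR_+[\Gamma]$ with $\|f_j\|_1\to\infty$ and $N(f_j)\leq\|f_j\|_1^{1/q+o(1)}$, where $q>1$, then $\Lit(\Gamma)\geq q$.\qed
\end{lemma}

\subsection{Labelled graphs and homomorphisms}
For a group $G$, a \textbf{$G$-graph} is a finite graph $\Theta$ with oriented edges labelled by elements of $G$, such that distinct edges with the same label have distinct origins and distinct termini. For $w\in\RR_+[G]$, let $w(\Theta)$ be the sum, over all edges, of the value of $w$ at the label. We write $\pi_*w$ for the push-forward of $w$ under a homomorphism $\pi$.

\begin{lemma}\label{lem:push}
Let $\pi\colon G\to Q$ be a homomorphism and $w\in\RR_+[G]$.
\begin{itemize}
\item[(i)] Let $\Theta$ be a $G$-graph. Suppose there is $\theta\colon V(\Theta)\to Q$ with $\theta(y)=\theta(x)\pi(g)$ for each edge from $x$ to $y$ labelled $g$. Then $w(\Theta)\leq N(\pi_*w)\,|V(\Theta)|$.
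\item[(ii)] We have $N(w)\leq N(\pi_*w)$ and $R(w)\leq R(\pi_*w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u(z)=|\theta^{-1}(z)|$. At most $\min(u(z),u(z\pi(g)))$ edges labelled $g$ start in $\theta^{-1}(z)$, so~(i) follows from~\eqref{eq:cake}. Applying~(i) to the labelled graph induced on a finite set $F\se G$ gives the inequality for $N$. For $R$, replace $\xi$ by $\bar\xi=(\pi_*(\xi^2))^{1/2}$. By Cauchy--Schwarz, $\sum_x\xi(x)\xi(xg)\leq\sum_z\bar\xi(z)\bar\xi(z\pi(g))$ for every $g$.
\end{proof}

\section{The gap between \texorpdfstring{$1$ and $2$}{1 and 2}}
\subsection{Amplification}
Let $\Gamma$ be non-amenable, with left regular representation $\lambda$. By Kesten's criterion~\cite{Kesten}, there is a finite symmetric $\Sigma\se\Gamma$ with $\rho:=\rho(\Gamma,\Sigma)<1$. In this section, implied constants depend only on $|\Sigma|$ and $\rho$. The following is a variant of the wide replacement construction of~\cite{TS,JMRW}.

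\begin{prop}\label{prop:amp}
For each $j\geq2$ there is an integer-valued $f\in\RR_+[\Gamma]$ such that $n=\|f\|_1$ satisfies
$$\ln n=2j^3\ln(1/\rho)+O(j^2\ln j)\quad\text{and}\quad\nop f\leq n\,2^{j^2}\rho^{\,j^3-j^2}.$$
\end{prop}

\begin{proof}
Put $\beta=\rho^j$ and $t=j^2$. For $a\in A:=\Sigma^j$ let $g_a=a_1\cdots a_j\in\Gamma$. The average of the operators $\lambda(g_a)$ has norm $\beta$. Give the set $A$ any structure of abelian group and let $V=A^j$. The coordinates of $v\in V$ are written $v(l)$, with $l$ read modulo $j$.

Let $d=\lceil4\beta^{-2}\ln(4|V|)\rceil$ and choose $c_1,\dots,c_d\in V$ uniformly and independently. By Hoeffding's inequality, a given non-trivial character $\chi$ of $V$ satisfies $|\frac1d\sum_i\chi(c_i)|>\beta$ with probability at most $4e^{-d\beta^2/4}\leq1/|V|$. We can thus fix the $c_i$ so that this happens for no non-trivial $\chi$.

A \emph{walk} is a choice of $v_1\in V$ and of $i_1,\dots,i_{t-1}\in\{1,\dots,d\}$; it determines the points $v_{l+1}=v_l+c_{i_l}$. Let $f(g)$ be the number of walks with
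$$g=g_{v_1(1)}\,g_{v_2(2)}\cdots g_{v_t(t)}.$$
Then $n=|V|\,d^{\,t-1}$. Since $\ln|V|=j^2\ln|\Sigma|$ and $\ln d=2j\ln(1/\rho)+O(\ln j)$, the estimate for $\ln n$ follows.

On the Hilbert space of functions $\xi\colon V\to\ell^2(\Gamma)$, define
$$(U_l\xi)(v)=\lambda(g_{v(l)})\,\xi(v)\quad\text{and}\quad(P\xi)(v)=\frac1d\sum_i\xi(v+c_i).$$
The $U_l$ are unitary. Let $J$ be the orthogonal projection onto the constant functions and put $E=P-J$. Then $EJ=0$, and $\|E\|\leq\beta$ by the choice of the $c_i$. By construction,
$$\nop f=n\,\|JU_1PU_2P\cdots PU_tJ\|.$$
Substituting $P=J+E$ gives $2^{t-1}$ terms. Each is a product of blocks
$$B=JU_aEU_{a+1}E\cdots EU_bJ$$
whose lengths $k=b-a+1$ add up to $t$. We claim that $\|B\|\leq\beta^{k(1-1/j)}$ for every block; this finishes the proof.

If $k=1$, then $\|B\|=\beta$. If $k>j$, then $\|B\|\leq\beta^{k-1}\leq\beta^{k(1-1/j)}$. If $2\leq k\leq j$, let $J_b$ be the operator that averages over the $b$-th coordinate of $V$. It commutes with $E$. It also commutes with $U_a,\dots,U_{b-1}$, since these involve other coordinates. As $J=JJ_b$, we get
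$$B=JU_aE\cdots U_{b-1}E\,(J_bU_bJ).$$
The range of $J_bU_bJ$ consists of constant functions, and $E$ annihilates them. Hence $B=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:gap} and~\ref{thm:ram}}
\begin{proof}[Proof of Theorem~\ref{thm:ram}]
Take $f$ and $n$ from Proposition~\ref{prop:amp}, so that $\nop f\leq n^{1/2}e^{O(j^2\ln j)}$. The symmetric sets $L_h=\{f+\check f\geq h\}$ satisfy $\sum_{h=1}^{2n}|L_h|=2n$. Hence $h|L_h|\geq2n/(1+\ln2n)$ for some $h$. For $S=L_h$ we have $h\one_S\leq f+\check f$, and therefore
$$|S|^{-1/2}\leq\rho(\Gamma,S)\leq\frac{2\nop f}{h|S|}\leq n^{-1/2}e^{O(j^2\ln j)}.$$
Since also $|S|\leq2n$, both $\ln|S|$ and $-2\ln\rho(\Gamma,S)$ equal $2j^3\ln(1/\rho)+O(j^2\ln j)$. Given $m$, we take the least $j\geq2$ with $2j^3\ln(1/\rho)\geq\ln m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $N(\one_{S_m})\leq|S_m|\,\rho(\Gamma,S_m)=|S_m|^{1/2+o(1)}$. Apply Lemma~\ref{lem:crit}.
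\end{proof}

In particular, the invariant $r(\Gamma)=-\liminf_S\ln\rho(\Gamma,S)/\ln|S|$ of~\cite{GGMT} equals $1/2$ for every non-amenable group.

\section{Direct products}
In each factor we assign every edge to one of its two endpoints, as is customary for Littlewood functions. An edge of the product then goes to the same endpoint in a majority of the factors. The number of such edges at one vertex is bounded by the standard argument for list recovery of random codes; compare~\cite{Gur}.

\begin{prop}\label{prop:prod}
For each $k\geq1$ there is a constant $C_k$ with the following property. Let $m\geq2$ and $1\leq D\leq m$ be integers. For $1\leq i\leq2k-1$, let $T_i\se\Gamma_i$ be symmetric with $m\leq|T_i|\leq m^2$ and $N(\one_{T_i})\leq D$. Then there is an integer-valued $f\geq0$ on $G=\prod_i\Gamma_i$ with
$$\|f\|_1=\big\lfloor D\,(m/D)^k\big\rfloor\quad\text{and}\quad N(f)\leq C_k\,D\ln m.$$
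\end{prop}

\begin{proof}
Let $n=\lfloor D(m/D)^k\rfloor$ and choose $s^1,\dots,s^n$ uniformly and independently in $\prod_iT_i$. A \emph{box} is a set of the form $\{s:s_i\in L_i\text{ for all }i\in I\}$, where $|I|=k$ and $L_i\se T_i$ has $D$ elements. There are at most $4^km^{2kD}$ boxes. For $u\geq e^2D$, the probability that a given box contains $s^a$ for at least $u$ indices $a$ is at most
$$\binom nu(D/m)^{ku}\leq(eD/u)^u\leq e^{-u}.$$
With $u=\lceil e^2D+2kD\ln m+2k\rceil$, we can therefore fix the $s^a$ so that this happens for no box. Put $f=\sum_a\delta_{s^a}$.

Let $F\se G$ be finite and non-empty, with projections $F_i\se\Gamma_i$. Since $N(\one_{T_i})\leq D$, every non-empty $F'\se F_i$ contains a point $z$ with $|zT_i\cap F'|\leq D$. Removing such points one at a time, largest first, we obtain a total order on $F_i$ for which every set
$$L_i(z)=\{t\in T_i: zt\in F_i\text{ and }zt\leq z\}$$
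has at most $D$ elements.

Consider a pair $(x,a)$ such that $x$ and $y=xs^a$ both lie in $F$. For each $i$, either $s^a_i\in L_i(x_i)$ or $s^a_i\in L_i(y_i)^{-1}$. One of these alternatives holds for all $i$ in some set $I$ of size $k$. Given $I$ and $x$, the first alternative confines $s^a$ to a box, so it allows at most $u$ values of $a$. The same is true of the second alternative, given $I$ and $y$. The number of pairs is thus at most $2\cdot4^ku|F|$, that is, $N(f)\leq2\cdot4^ku$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Suppose that Proposition~\ref{prop:prod} applies for arbitrarily large $m$ with $D=m^{1/p+o(1)}$, where $p>1$. Then
$$\|f\|_1=m^{(1+k(p-1))/p+o(1)}\quad\text{and}\quad N(f)\leq m^{1/p+o(1)},$$
so Lemma~\ref{lem:crit} gives $\Lit(G)\geq1+k(p-1)$.

For~(i), Theorem~\ref{thm:ram} provides suitable sets $T_i$ with $p=2$. For~(ii), we may assume $\Lit(\Gamma)>1$. Given $1<p<\Lit(\Gamma)$, Theorem~\ref{thm:facts}(iii) provides arbitrarily large symmetric sets $T$ with $N(\one_T)\leq|T|^{1/p}$, and we take all $T_i$ equal to $T$.
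\end{proof}

\section{An example of a group \texorpdfstring{$\Lambda$ with $2\leq\Lit(\Lambda)\leq3$}{with Lit between 2 and 3}}
As in~\cite{GGMT}, we insert dense labelled graphs into a sequence of hyperbolic quotients, following Gromov~\cite{Gromov}. The difference is that our graphs need not satisfy any small cancellation condition. We only require their fundamental groups to embed quasiconvexly, and we then make these subgroups finite by Dehn filling. This allows vertex degrees of order $1/\rho$, the threshold known from Ollivier's work on random quotients~\cite{Oll}. Here is the inductive step.

\begin{theorem}\label{thm:step}
Let $(\pi_i\colon G\to\Gamma_i)_{i\in I}$ be a finite non-empty family of homomorphisms to infinite hyperbolic Kazhdan groups. Let $w,\phi\in\RR_+[G]$ and suppose that $R(\pi_{i*}\phi)\leq1/4$ for all $i$. Then there are infinite hyperbolic quotients $\Gamma_i\to\bar\Gamma_i$ such that the induced homomorphism $\bar\pi\colon G\to\prod_i\bar\Gamma_i$ satisfies
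$$N(\bar\pi_*w)\geq\tfrac12\langle w,\phi\rangle.$$
\end{theorem}

We first derive the results of the introduction from it.

\subsection{The limit groups}
\begin{cor}\label{cor:limit}
For every $k\geq1$ there is a product $\Lambda=\Lambda_1\times\dots\times\Lambda_k$ of infinite Kazhdan groups such that
\begin{equation}\label{eq:dual}
\langle w,\phi\rangle\leq8\,N(p_{I*}w)\,\max_{i\in I}R(p_{i*}\phi)
\end{equation}
for all $w,\phi\in\RR_+[\Lambda]$ and all non-empty $I\se\{1,\dots,k\}$. Here $p_I$ and $p_i$ are the coordinate projections.
\end{cor}

\begin{proof}
Let $\Gamma$ be an infinite hyperbolic Kazhdan group, such as a uniform lattice in $\mathrm{Sp}(2,1)$, and put $G=\Gamma^k$. Enumerate the triples $(I,w,\phi)$ in which $w,\phi\in\RR_+[G]$ are non-zero with rational values. We treat them in turn, at each stage replacing the $k$ factors by infinite hyperbolic quotients. These remain Kazhdan.

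To treat $(I,w,\phi)$, let $\pi_i$ be the map from $G$ to the current $i$-th factor and let $M=\max_{i\in I}R(\pi_{i*}\phi)>0$. Apply Theorem~\ref{thm:step} to $w$ and $\phi/(4M)$, leaving the factors outside $I$ unchanged. This gives $\langle w,\phi\rangle\leq8M\,N(\bar\pi_*w)$. By Lemma~\ref{lem:push}(ii), neither $M$ nor $N(\bar\pi_*w)$ decreases when computed in a further quotient.

Let $\Lambda_i$ be the direct limit of the $i$-th factors. It is a Kazhdan group. If it were finite, the kernel of $\Gamma\to\Lambda_i$ would be finitely generated and the sequence would reach $\Lambda_i$ after finitely many steps. Hence $\Lambda_i$ is infinite.

Rational $w,\phi\in\RR_+[\Lambda]$ can be lifted to $G$ along a set-theoretic section of $G\to\Lambda$. This preserves $\langle w,\phi\rangle$, so~\eqref{eq:dual} holds for them. The general case follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
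Take $k=1$ in Corollary~\ref{cor:limit}. An infinite Kazhdan group is non-amenable, so $\Lit(\Lambda)\geq2$. For $f\in\RR_+[\Lambda]$, inequality~\eqref{eq:dual} and Lemma~\ref{lem:cheeger} give
$$\|f\|_3^3\leq8N(f)R(f^2)\quad\text{and}\quad R(f^2)^2\leq2N(f)\|f\|_3^3.$$
Hence $\|f\|_3^3\leq128\,N(f)^3$, and so $\|f\|_3\leq6N(f)$. Applying this to the finite truncations of $|f|$ for $f\in T_1(\Lambda)$, we obtain $T_1(\Lambda)\se\ell^3(\Lambda)$ from Theorem~\ref{thm:facts}(i). The two inequalities for $S$ are the cases $f=\one_S$ of $\|f\|_3\leq6N(f)$ and of $\|f\|_3^3\leq8N(f)R(f^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We show that the group $\Lambda$ of Corollary~\ref{cor:limit} satisfies $\Lit(\Lambda)\leq3^k$. The theorem follows by replacing $k$ with $2k-1$ and using Theorem~\ref{thm:prod}(i).

Let $S\se\Lambda$ have $n\geq1$ elements and put $D=N(\one_S)>0$. We construct sets of indices $J_0\subset\dots\subset J_k$ with $|J_t|=t$, and non-empty finite sets $F_j\se\Lambda_j$, such that the functions
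$$f_t=\one_S\prod_{j\in J_t}\tau_{F_j}\circ p_j\quad\text{and the numbers}\quad m_t=\|f_t\|_1/n$$
satisfy $m_{t+1}\geq m_t^3/(16D)^2$. We start with $J_0=\varnothing$ and $m_0=1$.

Suppose that $f_t$ is constructed, with $t<k$, and let $I$ be the complement of $J_t$. The function $\tau$ of a product of sets is the product of the functions $\tau$ of the factors. Hence $N(p_{I*}f_t)\leq D$. By Cauchy--Schwarz and~\eqref{eq:dual}, some $i\in I$ satisfies
$$nm_t^2\leq\langle f_t,f_t\rangle\leq8D\,R(p_{i*}f_t).$$
Lemma~\ref{lem:cheeger} now gives $N(p_{i*}f_t)\geq nm_t^3/(128D^2)$. Choose $F_i$ so that $\langle p_{i*}f_t,\tau_{F_i}\rangle$ is at least half of this bound, and put $J_{t+1}=J_t\cup\{i\}$. This completes the construction.

By induction, $m_t\geq(16D)^{1-3^t}$. Testing $N(\one_S)$ on $\prod_jF_j$ shows that $D\geq nm_k$. Therefore $(16D)^{3^k}\geq n$, and Theorem~\ref{thm:facts}(iii) gives $\Lit(\Lambda)\leq3^k$.
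\end{proof}

\subsection{Random graphs}
Reading labels along closed paths in a connected $G$-graph $\Theta$ defines a homomorphism from the fundamental group of $\Theta$ to $G$.

\begin{prop}\label{prop:graph}
Under the hypotheses of Theorem~\ref{thm:step}, there is a non-empty connected $G$-graph $\Theta$ such that
\begin{itemize}
\item[(i)] $w(\Theta)\geq\frac12\langle w,\phi\rangle\,|V(\Theta)|$;
\item[(ii)] for each $i\in I$, the fundamental group of $\Theta$ maps isomorphically onto a quasiconvex subgroup of $\Gamma_i$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $\langle w,\phi\rangle>0$, since otherwise a single vertex will do. Put $\psi_i=\pi_{i*}(\phi+\check\phi)$. Then $\nop{\psi_i}\leq1/2$, so the convolution powers satisfy $\psi_i^{*l}\leq2^{-l}$ pointwise. In particular $\phi\leq1/2$.

Fix word metrics on the $\Gamma_i$. Choose $\epsilon>0$ such that their balls of radius $\epsilon l$ have at most $(3/2)^l$ elements for all $l\geq1$. Choose $l_0\geq1$ with
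$$4|I|\,(3/4)^{l_0}\,\|w\|_\infty\leq\tfrac12\langle w,\phi\rangle.$$
Let $L>l_0$ be a large integer, to be specified at the end.

The free group on the support of $\phi$ is residually finite. Hence it has a finite quotient whose Cayley graph $\Omega$ has girth greater than $L$. This is a $G$-graph. Retain each edge labelled $g$ with probability $\phi(g)$, independently. The expected total $w$-weight of the retained edges is $\langle w,\phi\rangle|V(\Omega)|$.

Call a reduced path of length $l$ \emph{bad} if $l_0\leq l\leq L$ and, for some $i$, the image of its label in $\Gamma_i$ has length at most $\epsilon l$. A reduced path of length $l\leq L$ has distinct edges. Thus, for $h\in\Gamma_i$, the expected number of retained such paths that start at a given vertex and whose label maps to $h$ is at most $\psi_i^{*l}(h)\leq2^{-l}$. The expected number of retained bad paths is therefore at most
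$$|V(\Omega)|\,|I|\sum_{l\geq l_0}(3/4)^l=4|I|\,(3/4)^{l_0}|V(\Omega)|.$$
Delete one edge from each of them. By the choice of $l_0$, the expected remaining weight is at least $\frac12\langle w,\phi\rangle|V(\Omega)|$. So for some outcome, some connected component $\Theta$ satisfies~(i).

Every reduced path of length $l\leq L$ in $\Theta$ has a label whose length in $\Gamma_i$ lies between $\epsilon(l-l_0)$ and $Ml$, where $M$ depends only on the support of $\phi$. The constants $\epsilon,l_0,M$ do not depend on $L$. In a hyperbolic space, local quasi-geodesics at a sufficiently large scale are uniform quasi-geodesics~\cite[Ch.~3, Thm.~1.4]{CDP}. For $L$ large, the equivariant map from the universal cover of $\Theta$ to each $\Gamma_i$ is thus a quasi-isometric embedding. It follows that the fundamental group of $\Theta$ has quasiconvex image and finite kernel. The kernel is trivial because this group is free.
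\end{proof}

\subsection{Dehn filling}
The \textbf{height} of a subgroup $H$ is the largest number of distinct cosets $g_jH$ for which $\bigcap_jg_jHg_j^{-1}$ is infinite. A quasiconvex subgroup of a hyperbolic group has finite height, and the height is zero exactly when the subgroup is finite.

We use two standard facts about (compact) virtually special groups. Finitely generated free groups are virtually special. An infinite virtually special group has a finite index subgroup mapping onto $\ZZ$, so it is not Kazhdan.

The next statement is the inductive step in the proof of Theorem~A.1 of the appendix to~\cite{Agol}. It relies on Wise's malnormal special quotient theorem~\cite{Wise}.

\begin{theorem}[Agol--Groves--Manning]\label{thm:AGM}
Let $H$ be an infinite, quasiconvex, virtually special subgroup of a hyperbolic group $\Gamma$. Then $\Gamma$ is hyperbolic relative to subgroups $P_1,\dots,P_m$, each having a finite index subgroup that is conjugate into $H$, with the following property.

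For every finite $B\se\Gamma\setminus\{1\}$ there are finite index normal subgroups $K_j\lhd P_j$, disjoint from $B$, such that the quotient $\bar\Gamma$ of $\Gamma$ by the normal closure of $\bigcup_jK_j$ is hyperbolic, and the image of $H$ in $\bar\Gamma$ is quasiconvex, virtually special and of smaller height than $H$.\qed
\end{theorem}

We need the quotients to stay infinite. For virtually special ambient groups, the analogue of the following corollary appears in work of Liu~\cite{Liu}.

\begin{cor}\label{cor:fill}
Let $H$ be a quasiconvex, virtually special subgroup of an infinite hyperbolic Kazhdan group $\Gamma$. Then $H$ has finite image in some infinite hyperbolic quotient of $\Gamma$.
\end{cor}

\begin{proof}
By induction on the height, it suffices to show that $\bar\Gamma$ in Theorem~\ref{thm:AGM} is infinite for a suitable $B$.

The infinite group $H$ is not Kazhdan, so it has infinite index in $\Gamma$. Hence the $P_j$ are proper subgroups. By~\cite[Cor.~1.7 and~4.5]{Osin06}, there is then an infinite virtually cyclic subgroup $P_0$ such that $\Gamma$ is hyperbolic relative to $P_0,P_1,\dots,P_m$. The Dehn filling theorem~\cite[Thm.~1.1]{Osin07} provides a finite set $B\se\Gamma\setminus\{1\}$ with the following property: if the subgroups $K_j\lhd P_j$ avoid $B$ for $0\leq j\leq m$, then each $P_j/K_j$ embeds in the quotient of $\Gamma$ by their normal closure. Taking $K_0$ trivial, we see that $P_0$ embeds in $\bar\Gamma$.
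\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\Theta$ be given by Proposition~\ref{prop:graph}. By Corollary~\ref{cor:fill}, each $\Gamma_i$ has an infinite hyperbolic quotient $\bar\Gamma_i$ in which the fundamental group of $\Theta$ has finite image. Its image in $\prod_i\bar\Gamma_i$ is then finite as well.

The kernel defines a finite cover $\Theta'\to\Theta$. This is again a $G$-graph, and the ratio of $w$-weight to number of vertices is the same as for $\Theta$. The labels of closed paths in $\Theta'$ lie in $\ker\bar\pi$. Reading labels from a base vertex therefore defines a map $\theta\colon V(\Theta')\to\prod_i\bar\Gamma_i$ as in Lemma~\ref{lem:push}(i). That lemma gives
$$N(\bar\pi_*w)\geq\frac{w(\Theta')}{|V(\Theta')|}\geq\tfrac12\langle w,\phi\rangle.\qedhere$$
\end{proof}

\section{Applications and open problems}
\subsection{Burnside groups}
\begin{cor}\label{cor:cube}
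If $\Gamma$ is non-amenable and $\Gamma^3$ is a quotient of a subgroup of $\Gamma$, then $\Lit(\Gamma)=\infty$.
\end{cor}

\begin{proof}
Theorems~\ref{thm:facts}(iv) and~\ref{thm:prod}(ii) give $\Lit(\Gamma)\geq\Lit(\Gamma^3)\geq2\Lit(\Gamma)-1$. Since $\Lit(\Gamma)>1$, it must be infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Burn}]
The group $B(2,a)$ is non-amenable by Adyan's theorem~\cite{Adyan}, and it contains $B(6,a)$ by \v{S}irvanjan's theorem~\cite{Sir}. The group $B(2,a)^3$ has six generators and exponent $a$, so it is a quotient of $B(6,a)$. Corollary~\ref{cor:cube} gives $\Lit(B(2,a))=\infty$. Finally, $B(m,a)$ maps onto $B(2,a)$.
\end{proof}

\subsection{Amenable kernels}
The next observation answers a further question of~\cite[\S8.4]{GGMT}.

\begin{prop}
If $\pi\colon\Gamma\to Q$ is an epimorphism with amenable kernel $K$ and $Q$ is infinite, then $\Lit(\Gamma)=\Lit(Q)$.
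\end{prop}

\begin{proof}
Let $S\se\Gamma$ and $F\se Q$ be finite and non-empty, and let $\sigma$ be a section of $\pi$. For $x\in F$ and $g\in S$ we have $\sigma(x)g=c\,\sigma(x\pi(g))$, where $c$ ranges over a finite subset of $K$. Given $\epsilon>0$, choose a F\o lner set $\Phi\se K$ with $|\Phi c\cap\Phi|\geq(1-\epsilon)|\Phi|$ for all these $c$. Then $\tau_{\Phi\sigma(F)}(g)\geq(1-\epsilon)\tau_F(\pi(g))$ for $g\in S$. Hence $N(\one_S)\geq N(\pi_*\one_S)$.

For $p>\Lit(Q)$, Theorem~\ref{thm:facts}(ii) now gives $|S|^{1/p}\leq\|\pi_*\one_S\|_p\leq CN(\one_S)$. Thus $\Lit(\Gamma)\leq p$ by Theorem~\ref{thm:facts}(iii). The reverse inequality is Theorem~\ref{thm:facts}(iv).
\end{proof}

\subsection{Open problems}
Theorems~\ref{thm:gap} and~\ref{thm:three} leave the following unresolved.

\begin{question}\label{q:two}
Is there a group with $\Lit(\Gamma)=2$? More generally, is every value in $[2,\infty]$ attained?
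\end{question}

Granting~\cite{OAI}, the condition $\Lit(\Gamma)\leq2$ characterises unitarisability if and only if the value $2$ is not attained.

In the group of Theorem~\ref{thm:three}, a set with $e(\Lambda,S)\leq|S|^{-1/2-\epsilon}$ must have $\rho(\Lambda,S)\geq\frac18|S|^{-1/2+\epsilon}$. To reach the value $2$ by our method, one would need to insert denser graphs for these sets of large spectral radius.

\begin{question}
Is $\Lit(\Gamma_1\times\dots\times\Gamma_k)\geq k+1$ whenever all the factors are non-amenable?
\end{question}

\end{document}
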